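\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label = \arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
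\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cf}{cf}

\title[General Linear Groups in Higher Verlinde Categories]{Irreducible Representations of General Linear Groups in Higher Verlinde Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the highest weights of the irreducible representations of $\GL(X)$ for every object $X$ of every higher Verlinde category $\Ver_{p^r}$. A weight is a tuple $(L_1,\dots,L_N)$ of irreducible representations of the groups $\GL(Y_i)$, where the $Y_i$ are the indecomposable summands of $X$, grouped by isomorphism type. We show that it is a highest weight exactly when $L_i\otimes L_{i+1}^*$ is a polynomial representation whenever $Y_i=Y_{i+1}$. We make this fully explicit in $\Ver_4$ and $\Ver_p$. For the general linear supergroups $\GL(m\1+nP)$ in characteristic $2$, the result corrects the classification stated by Hu. Finally, we prove a Steinberg tensor product theorem for all the groups $\GL(X)$, which contains the formula conjectured by Hu.
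\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In every characteristic, the irreducible representations of $\GL(n)$ correspond to weakly decreasing sequences of $n$ integers (\cite{Ja}). A theorem of this kind has two halves: an irreducible representation is determined by its highest weight, and certain weights occur as highest weights. The second half can be delicate when the Cartan subgroup is not a torus. For the supergroup $Q(n)$ in odd characteristic $p$, for instance, two adjacent entries of a highest weight can be equal only if they are divisible by $p$ (\cite{BK}).

The same problem makes sense for the group scheme $\GL(X)$ of an object $X$ in a symmetric tensor category, and it does not change when a tensor functor is applied to $X$. In characteristic $p$ the essential cases are thus the higher Verlinde categories $\Ver_{p^r}$ of \cite{BE,BEO,Co1}. Every finite symmetric tensor category has a tensor functor to one of them (\cite{CF,OA}), and every symmetric tensor category of moderate growth is conjectured to have one to their union (\cite{BEO}). Highest weight theory for $\GL(X)$ in $\Ver_p$ was developed by Venkatesh \cite{Ve} and Utiralova \cite{Ut}. Hu \cite{Hu} treated $\Ver_4^+$, whose objects are $m\1+nP$ with $P$ the projective cover of $\1$. She found the irreducible representations of $\GL(P)$, showed that irreducible representations of $\GL(m\1+nP)$ are determined by their highest weights, and conjectured a Steinberg tensor product theorem.

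The main theorem of \cite[\S4.2]{Hu}, which is recalled in \cite[\S2.3]{CH}, also states that every tuple of irreducible $\GL(P)$-representations with weakly decreasing degrees is a highest weight for $\GL(nP)$. This is not correct. Already $(P,P)$ is not a highest weight for $\GL(2P)$, as we check in Example \ref{ex:counter}.

The goal of this paper is to find the correct condition, and to do so in all the categories $\Ver_{p^r}$ at once. Write $X=Y_1\oplus\dots\oplus Y_N$ with the $Y_i$ indecomposable and with isomorphic summands equal and adjacent. We prove in Theorem \ref{thm:main} that the irreducible representations of $\GL(X)$ correspond to the tuples $(L_1,\dots,L_N)$ of irreducible representations of the $\GL(Y_i)$ such that
\[
L_i\otimes L_{i+1}^*\ \text{ is a polynomial representation of }\GL(Y_i)\ \text{ whenever }Y_i=Y_{i+1}.
\]
For $Y_i=\1$ this is the inequality $\lambda_i\ge\lambda_{i+1}$. We turn the criterion into an explicit list for every object of $\Ver_4\supset\Ver_4^+$ (Theorem \ref{thm:ver4}) and every object of $\Ver_p$ (Theorem \ref{thm:verp}). For $\GL(nP)$, the condition of \cite{Hu} has to be strengthened when adjacent degrees differ by at most $2$. In $\Ver_p$ the answer also depends on more than the degrees as soon as a non-invertible simple object occurs twice in $X$. A labeling by weakly decreasing degrees, which is how we understand the one in \cite{Ve}, therefore needs the same kind of amendment.

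We then prove a Steinberg tensor product theorem for $\GL(X)$, again for all $X\in\Ver_{p^r}$ (Theorem \ref{thm:steinberg}). It shows that the formula conjectured in \cite[\S4.2.5]{Hu} holds whenever the representations in it exist. To reach all irreducible representations of $\GL(m\1+nP)$, however, one needs more restricted weights than were proposed there.

One problem is left open. Outside $\Ver_p$ and $\Ver_4$, we do not list the irreducible representations of $\GL(Y)$ for indecomposable $Y$, which play the role of the characters of a torus. We do show that for each $Y$ the whole classification depends on a finite set and an integer matrix indexed by it (Proposition \ref{prop:finite}).

We note where the methods come from. Constructing a representation by extending a function from the big cell across divisors is classical (\cite[II.2.6]{Ja}). The new step is to carry out the rank one case for an arbitrary indecomposable object. The fact that non-isomorphic summands impose no condition on each other appears in \cite{Ve,Hu} for their categories. The commutative algebra we use builds on \cite{Co2,CEO}, and Frobenius kernels in this generality were introduced in \cite{CS}. Our proof of the tensor product theorem adapts the Clifford theory argument of Cline, Parshall and Scott \cite{CPS}. Earlier versions of that theorem are in \cite{BK,Ku,Sh} for supergroups and in \cite{Ka} for $\Ver_p$.

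The paper is organized as follows. Section 2 fixes conventions and recalls the results we quote. Section 3 studies the coordinate ring of $\GL(X)$, its big cell and its Frobenius maps, and sets up highest weights. In Section 4 we prove the classification, work it out in $\Ver_4$ and $\Ver_p$, and prove the tensor product theorem.

\section{Preliminaries}

\subsection{Symmetric tensor categories}

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, $\cC$ is a finite symmetric tensor category over $k$ with the following properties.
\begin{itemize}[leftmargin=4em]
\item[(MN1)] If $L\not\cong\1$ is simple, then $\Sym^nL=0$ for some $n$.
\item[(MN2)] If $\1\to Z$ is a non-split monomorphism, then $\1\to\Sym^nZ$ is zero for some $n$.
\item[(GR)] If $Z\to\1$ is nonzero, then $\Sym^nZ\to\1$ splits for some $n\ge1$.
\end{itemize}
Every $\Ver_{p^r}$ is such a category. For $p=2$ this is proved in \cite{CEO}. In general, (GR) is \cite[Theorem A]{Co4}, and (MN1) and (MN2) are the main theorem of \cite{CFNO}.

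\subsection{Commutative algebras, group schemes and representations}

Algebras are commutative algebras in the ind-completion of $\cC$, and we treat affine schemes as functors on them, as in \cite[\S2.2]{Hu}. A \emph{$k$-point} is a point with values in $\1$. For an algebra $A$, the ordinary commutative ring $\Hom(\1,A)$ is denoted $A^\inv$. The $A$-modules $Y\otimes A$ form an additive category, so block matrices of $A$-linear maps obey the usual rules. We have the affine schemes
\[
\uEnd(Y):A\mapsto\End_A(Y\otimes A),\qquad \GL(Y):A\mapsto\End_A(Y\otimes A)^\times,
\]
and $\cO(\uEnd(Y))=\Sym(Y^*\otimes Y)$. The \emph{degree} of a representation of $\GL(Y)$ refers to the action of the scalars $\mathbb G_m\subset\GL(Y)$.

Let $G$ be a product of general linear groups. The fundamental group $\pi$ of $\cC$ acts on every object, which gives a homomorphism $\phi:\pi\to G$. A representation of $G$ in $\cC$ is \emph{compatible} if $\pi$ acts on it through $\phi$ in the natural way. We use the following standard consequences of Tannakian reconstruction (\cite[\S8]{De}; see also \cite{Co3}).
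\begin{itemize}[leftmargin=4em]
\item[(T1)] The irreducible representations of $G$ are the $L\otimes Z$, where $L$ is irreducible and compatible and $Z\in\cC$ is simple with trivial action. Such a product is compatible only if $Z\cong\1$.
\item[(T2)] The irreducible compatible representations of $G_1\times G_2$ are the external products $L_1\boxtimes L_2$ of those of $G_1$ and $G_2$, and the factors are unique.
\item[(T3)] The compatible representations of $\GL(Y)$ form a tensor category generated by $Y$. It does not change if $Y$ is replaced by its image under a tensor functor.
\end{itemize}

For $\Phi\in\End_A(M\otimes A)$, let $\cf(\Phi)\subset A$ be the image of the corresponding morphism $M^*\otimes M\to A$. Then $\Phi$ is defined over a subalgebra $B\subset A$ if and only if $\cf(\Phi)\subset B$. Moreover $\cf(\Phi\otimes\Psi)=\cf(\Phi)\cf(\Psi)$. In particular, a representation $M$ of $G$ has a coefficient object $\cf(M)\subset\cO(G)$.

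\begin{definition}
A representation $M$ of $\GL(Y)$ is \emph{polynomial} if $\cf(M)$ lies in the image of $\cO(\uEnd(Y))$. A pair $(L,L')$ of irreducible compatible representations of $\GL(Y)$ is \emph{admissible} if $L\otimes L'^*$ is polynomial.
\end{definition}

Polynomial representations are closed under direct sums, tensor products and subquotients. They have nonnegative degrees, and in degree $0$ the action is trivial. The coaction embeds a polynomial representation $M$ of degree $d$ in $M\otimes\Sym^d(Y^*\otimes Y)$, where the group acts only on the factors $Y$. So by (T1), the irreducible compatible polynomial representations are the composition factors of the tensor powers of $Y$.

\subsection{The categories $\Ver_4^+$ and $\Ver_4$}\label{sec:ver4}

Let $p=2$. We recall some facts from \cite{BE} and \cite[\S2.3]{Hu}. An object of $\Ver_4^+$ is a finite-dimensional vector space with an operator $\partial:x\mapsto x'$ of square zero, and the braiding is $c(x\otimes y)=y\otimes x+y'\otimes x'$. The indecomposable objects are $\1$ and $P=k[\partial]/\partial^2$. In an algebra, $\partial$ is a derivation and
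\begin{equation}\label{eq:comm}
ab=ba+a'b'.
\end{equation}
Hence $(a')^2=0$, and $\ker\partial$ is central and contains all squares.

The category $\Ver_4$ is $\ZZ/2$-graded with even part $\Ver_4^+$. Its odd part consists of the direct sums of copies of one simple object $V$. We have $V\otimes V\cong P$ and $\Sym^3V=0$. The kernel and the image of $1+c$ on $V\otimes V$ both equal the socle $\1$. The Frobenius functor $\Fr(X)=\ker(1+c_{X,X})/\im(1+c_{X,X})$ is additive, restricts to the Frobenius twist on vector spaces, and kills $P$ and $V$.

\section{Symmetric algebras and general linear groups}

In this section we collect the geometric properties of $\GL(X)$ that the classification needs. Representations are not assumed to be compatible here.

\subsection{Symmetric algebras}

Let $Z\in\cC$ and put $\cO(Z)=\Sym(Z^*)$. Its $k$-points form the ordinary affine space $Z_0=\Hom(\1,Z)$, and restriction is a surjection $\cO(Z)\to k[Z_0]$. Fix a projective generator $Q$ of $\cC$. The first two statements below and the finiteness in the third are known (\cite{Co2,CEO}), but we include the short proofs.

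\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item The kernel of $\cO(Z)\to k[Z_0]$ is nilpotent.
\item For $f\in k[Z_0]$ there is a power $q$ of $p$ such that $f^q$ lifts to an element $\tilde f\in\cO(Z)^\inv$.
\item The ring $\cO(Z)^\inv$ is finitely generated, $Z_0\to\Spec\cO(Z)^\inv$ is a homeomorphism, and $\Hom(Q,\cO(Z))$ is a finitely generated maximal Cohen--Macaulay module over $\cO(Z)^\inv$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The kernel is generated by $Z'=\ker(Z^*\to Z_0^*)$. Let $L\subset Z'$ be simple. If $L\cong\1$, then $L\to Z^*$ does not split, since every morphism $Z^*\to\1$ kills $Z'$. So by (MN1) or (MN2), $L$ generates a nilpotent ideal. The quotient is $\Sym(Z^*/L)$, and we conclude by induction on the length of $Z'$.

2) Assume $f\ne0$, and choose a subobject $M\subset\cO(Z)$ of finite length with image $kf\cong\1$. By (GR), some $\Sym^nM\to\1$ has a section. Let $q$ be the largest power of $p$ dividing $n$. Composing the section with the coproduct and projection
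\[
\Sym^nM\to\Sym^qM\otimes\Sym^{n-q}M\to\Sym^qM
\]
gives a morphism $\1\to\Sym^qM$ that lifts $\binom nqf^q$, and $\binom nq\ne0$ in $k$.

3) Let $z_1,\dots,z_e$ be linear coordinates on $Z_0$. We may take the $\tilde z_i$ homogeneous, and they generate a polynomial ring $R$. By 1), the graded algebra $\cO(Z)/(\tilde z_1,\dots,\tilde z_e)$ vanishes in large degrees. So $\cO(Z)$ is generated over $R$ by a subobject of finite length, and $M=\Hom(Q,\cO(Z))$ is a finite $R$-module. An epimorphism $Q\to\1$ embeds $\cO(Z)^\inv$ in $M$, so this ring is finite over $R$ too. The map $Z_0\to\Spec\cO(Z)^\inv$ is finite, surjective by 1), and injective by 2). Hence it is a homeomorphism.

Over a nonempty open subset of $\Spec R$ the module $M$ is free. So $M$ has depth $e$ at some maximal ideal of $\cO(Z)^\inv$. Translations by the points of $Z_0$ are automorphisms of the algebra $\cO(Z)$. They act compatibly on $\cO(Z)^\inv$ and $M$, and they permute the maximal ideals transitively. Therefore $M$ has depth $e$ at every maximal ideal.
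\end{proof}

Write $\cO(Z)_f=\cO(Z)[\tilde f^{-1}]$. By 3), it depends only on the zero set of $f$.

\begin{corollary}\label{cor:hartogs}
Let $h,f,f_1,\dots,f_l\in k[Z_0]$ be nonzero, with $l\ge1$ and the $f_i$ pairwise coprime. Then $\cO(Z)_h\to\cO(Z)_{hf}$ is injective, and inside $\cO(Z)_{hf_1\cdots f_l}$ we have
\[
\cO(Z)_h=\bigcap_{i=1}^l\cO(Z)_{h\prod_{j\ne i}f_j}.
\]
\end{corollary}

\begin{proof}
The functor $\Hom(Q,-)$ is exact and faithful and commutes with localization. So it suffices to prove both statements for the module $\Hom(Q,\cO(Z))$. A maximal Cohen--Macaulay module on an irreducible scheme has no embedded primes, and its sections extend across closed subsets of codimension at least $2$. The locus where two of the $f_i$ vanish is such a subset.
\end{proof}

\begin{lemma}\label{lem:invertible}
Let $u$ be an endomorphism of the module $Y\otimes\cO(Z)$. Suppose that $f\in k[Z_0]$ vanishes exactly at the $k$-points where $u$ is not invertible. Then $\cO(Z)_f$ represents the subfunctor of $\Spec\cO(Z)$ on which $u$ is invertible.
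\end{lemma}

\begin{proof}
We first show that if $A$ is finitely generated and $v\in\End_A(Y\otimes A)$ is invertible at all $k$-points, then $v$ is invertible. By Lemma \ref{lem:sym}, $A$ has a nilpotent ideal $J$ such that $A/J$ is an ordinary finitely generated algebra. The image of $v$ in $\End(Y)\otimes A/J$ is invertible by the Nullstellensatz. So the cokernel $C$ of $v$ satisfies $JC=C$, and hence $C=0$. For the same reason the transpose of $v$ is surjective, so $v$ is also injective.

It follows that $u$ is invertible over $\cO(Z)_f$. Conversely, the subfunctor is represented by the finitely generated algebra obtained by adjoining an inverse of $u$. The case $Y=\1$ shows that $\tilde f$ is invertible in that algebra.
\end{proof}

\subsection{General linear groups and subgroups}\label{sec:gl}

From now on we fix a decomposition
\[
X=Y_1\oplus\dots\oplus Y_N
\]
into indecomposable objects, in which isomorphic summands are equal and adjacent. Put $G=\GL(X)$ and $I=\{i:Y_i=Y_{i+1}\}$. Let $n_1,n_2,\dots$ be the multiplicities of the distinct summands.

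Points of $G$ are $N\times N$ block matrices. Let $T=\prod_i\GL(Y_i)$ be the subgroup of block diagonal matrices, and let $U^+$ and $U^-$ be the upper and lower unitriangular subgroups. The ordinary group $\Gamma=\prod_j\GL(n_j)$ acts on the multiplicity spaces, so it is a subgroup of $G$. Its diagonal torus $H=\mathbb G_m^N$ is central in $T$.

Let $g_{[i]}$ be the upper left $i\times i$ corner of $g$. The \emph{big cell} $\Omega\subset G$ is the subfunctor on which all $g_{[i]}$ are invertible. By Gaussian elimination, multiplication is an isomorphism $U^-\times T\times U^+\to\Omega$. For $i\in I$, let $\Omega_i\subset G$ be the subfunctor on which $g_{[j]}$ is invertible for all $j\ne i$.

Each $\End(Y_i)$ is local, so the quotient of $\End(X)$ by its radical is $\prod_j\Mat_{n_j}(k)$. We write $g\mapsto\bar g$ for the quotient map and view $\bar g$ as a block diagonal $N\times N$ matrix. At a $k$-point, $g_{[i]}$ is invertible if and only if $\bar g_{[i]}$ is. Put $h=\det\bar g$. For $i\in I$, let $f_i$ be the leading principal minor ending in row $i$ of the block of $\bar g$ that contains this row. The $f_i$ are pairwise coprime polynomials on $\End(X)$.

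By Lemma \ref{lem:invertible}, the algebras $\cO(G)$, $\cO(\Omega_i)$ and $\cO(\Omega)$ are the localizations of $\cO(\uEnd(X))$ at $h$, $h\prod_{j\ne i}f_j$ and $h\prod_jf_j$. Corollary \ref{cor:hartogs} now gives the following.

\begin{proposition}\label{prop:cells}
We have $\cO(\uEnd(X))\subset\cO(G)\subset\cO(\Omega)$. If $I$ is empty, then $\Omega=G$. Otherwise $\cO(G)=\bigcap_{i\in I}\cO(\Omega_i)$ inside $\cO(\Omega)$.
\end{proposition}

\subsection{Frobenius maps}

\begin{definition}
A \emph{Frobenius map} is a homomorphism $F:G\to\Gamma$ whose restriction to $\Gamma$ raises the matrix entries in each factor $\GL(n_j)$ to the power $q_j$, where the $q_j$ are powers of $p$.
\end{definition}

\begin{proposition}\label{prop:frob}
There is a Frobenius map whose matrix entries lie in $\cO(\uEnd(X))$.
\end{proposition}

\begin{proof}
Let $x_{ab}$ be the entries of one block of $\bar g$. By Lemma \ref{lem:sym}, for a large power $q$ of $p$ the $x_{ab}^q$ lift to elements $y_{ab}\in\cO(\uEnd(X))^\inv$. Since $g\mapsto\bar g$ is multiplicative, the invariants $\Delta(y_{ab})-\sum_cy_{ac}\otimes y_{cb}$ vanish at all $k$-points, so they are nilpotent. They become zero once we replace the $y_{ab}$ by their $p^l$-th powers for large $l$. Doing this for each block gives the required homomorphism.
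\end{proof}

In $\Ver_4$ the exponents can be taken small. For $s=0$, the next construction gives the maps $\Fr_{\mathrm{even}}$ and $\Fr_{\mathrm{odd}}$ of \cite[\S4.2.5]{Hu}.

\begin{proposition}\label{prop:frob4}
For $X=m\1+nP+sV\in\Ver_4$, there is a Frobenius map
\[
F:G\to\GL(m)\times\GL(n)\times\GL(s)
\]
with exponents $2,4,4$ such that $F\circ\phi$ is trivial. On $T$ it has the form $(t_i)\mapsto\diag(\chi_{Y_i}(t_i))$ for characters $\chi_Y$ of $\GL(Y)$.
\end{proposition}

\begin{proof}
The first component is the compatible representation $\Fr(X)$, whose underlying object is $m\1$.

For the other two, let $A=A_0\oplus A_1$ be an algebra, split into its even and odd parts. By \eqref{eq:comm}, for $a,b\in A_0$ we have
\[
(a+b)^2=a^2+b^2+a'b',\qquad (ab)^2=a^2b^2+a'b'ab.
\]
Squaring again shows that $a\mapsto a^4$ is a ring homomorphism $A_0\to A^\inv$. It kills $\partial A_0$. It also kills $A_1A_1$, because $\Sym(V\oplus V)$ vanishes above degree $4$. So it factors through the ordinary algebra $\bar A=A/(A_1,\partial A_0)$. We get homomorphisms
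\[
G(A)\to G(\bar A)=(\End(X)\otimes\bar A)^\times\to\Gamma(\bar A)\to\Gamma(A^\inv)=\Gamma(A),
\]
natural in $A$, and we take the components in $\GL(n)$ and $\GL(s)$.

Modulo the radical of $\End(Y)$, a point of $\pi(\bar A)$ acts on an indecomposable $Y$ by a scalar $t_Y$. We have $t_P=1$ since $\1\subset P$, and $t_V^2=1$ since $V\otimes V\cong P$. Hence $F\circ\phi$ is trivial. The restrictions to $\Gamma$ and $T$ are clear from the construction.
\end{proof}

\subsection{Highest weights}

A \emph{weight} is an irreducible representation of $T$. Under the torus $H$, a representation of $G$ decomposes as $M=\bigoplus_{\mu\in\ZZ^N}M_\mu$, and each $M_\mu$ is stable under $T$. We call $\mu$ the \emph{multidegree}, and we order multidegrees by the usual dominance order of $\GL(N)$. By considering conjugation by $H$, one sees that $u-1$ strictly raises multidegrees for $u\in U^+(A)$ and strictly lowers them for $u\in U^-(A)$.

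For a weight $\lambda$, define
\[
\Phi_\lambda:\Omega\to\uEnd(\lambda),\qquad \Phi_\lambda(u^-tu^+)=\lambda(t).
\]
The following is a version of the results of \cite[\S2.4]{Hu}.

\begin{proposition}\label{prop:hw}
\begin{enumerate}
\item An irreducible representation $L$ of $G$ has a largest multidegree $\mu$. The $T$-representation $L_\mu$, called the highest weight of $L$, is irreducible and determines $L$. It is compatible if and only if $L$ is.
\item A weight $\lambda$ is a highest weight if and only if $\Phi_\lambda$ extends to $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a representation, possibly an ind-object, and let $B\subset M_\mu$ be stable under $T$ and fixed by $U^+$. The subrepresentation $\langle B\rangle$ that it generates is the smallest subobject $M'$ such that the coaction maps $B$ to $M'\otimes\cO(G)$. Since $\cO(G)\subset\cO(\Omega)$, this can be tested on $\Omega=U^-TU^+$. Therefore
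\begin{equation}\label{eq:gen}
\langle B\rangle\subset B\oplus\bigoplus_{\nu<\mu}M_\nu.
\end{equation}

1) Let $\mu$ be a maximal multidegree of $L$. Applying \eqref{eq:gen} to any nonzero $T$-subrepresentation of $L_\mu$ shows that $L_\mu$ is irreducible and that $\mu$ is largest. If $L'$ has the same highest weight, apply \eqref{eq:gen} to the diagonal $B\subset L_\mu\oplus L'_\mu$. Then $\langle B\rangle$ contains neither $L$ nor $L'$, so it projects isomorphically onto both. The last claim follows from (T1).

2) If $\lambda=L_\mu$, then the block $L_\mu\to L_\mu$ of the action of $g\in G$ extends $\Phi_\lambda$. Conversely, let $\Phi$ be an extension. We view it as a morphism $\lambda\to\lambda\otimes\cO(G)$, and we let $G$ act on the target by right translation on $\cO(G)$. This morphism is injective since $\Phi(1)=1$. The identity $\Phi(gtu^+)=\Phi(g)\lambda(t)$ holds for $g\in\Omega$, hence for $g\in G$. So the image $B$ is a $T$-subrepresentation isomorphic to $\lambda$ and fixed by $U^+$. The representation $\langle B\rangle$ has finite length, and by \eqref{eq:gen} one of its composition factors has highest weight $\lambda$.
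\end{proof}

We write $L(\lambda)$ for the irreducible representation with highest weight $\lambda$, when it exists.

\begin{example}\label{ex:counter}
Suppose that $\GL(2P)$ had an irreducible representation with highest weight $P\boxtimes P$. Its multidegrees would have the form $(1-j,1+j)$ with $j\ge0$. They are permuted by the swap of the two copies of $P$, so only $(1,1)$ occurs. Then $U^+$ and $U^-$ act trivially. So does $\diag(g,g^{-1})$ for every $g\in\Aut(P)$, because it is a product of unitriangular matrices. But it acts on $P\otimes P$ by $g\otimes g^{-1}$, which is not the identity for $g=1+\partial$.

The step that fails in \cite[\S4.2.3]{Hu} is the assertion that a certain finite-dimensional induced module contains an irreducible representation with the prescribed highest weight.
\end{example}

\section{Representations of general linear groups}

In Sections \ref{sec:main}--\ref{sec:verp}, all representations are compatible. By (T1) nothing is lost.

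\subsection{Representations of $\GL(X)$}\label{sec:main}

We keep the notation of Section \ref{sec:gl}. By (T2), a weight is a tuple $(L_1,\dots,L_N)$, where $L_i$ is an irreducible representation of $\GL(Y_i)$.

\begin{theorem}\label{thm:main}
Let $\cC$ be $\Ver_{p^r}$, or any finite symmetric tensor category satisfying (MN1), (MN2) and (GR), and let $X\in\cC$. Taking highest weights is a bijection from the irreducible representations of $\GL(X)$ to the weights $(L_1,\dots,L_N)$ such that $L_i\otimes L_{i+1}^*$ is polynomial for every $i$ with $Y_i=Y_{i+1}$.
\end{theorem}

We begin with the case of two equal summands.

\begin{lemma}\label{lem:rankone}
Let $X=Y\oplus Y$ with $Y$ indecomposable, and let $\lambda=(L,L')$. Then $\Phi_\lambda$ extends to $G$ if and only if $(L,L')$ is admissible.
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The big cell is the locus where $a$ is invertible, and there
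\[
\Phi_\lambda(g)=L(a)\otimes L'(d-ca^{-1}b).
\]
Let $\Omega'\subset G$ be the locus where $b$ is invertible. The polynomials $\bar a$ and $\bar b$ are coprime. So by Lemma \ref{lem:invertible} and Corollary \ref{cor:hartogs}, we have $\cO(G)=\cO(\Omega)\cap\cO(\Omega')$ inside $\cO(\Omega\cap\Omega')$. It remains to decide when $\Phi_\lambda$ extends from $\Omega\cap\Omega'$ to $\Omega'$.

On $\Omega'$, put $z=db^{-1}a-c$. Then
\[
g=\begin{pmatrix}1&0\\db^{-1}&1\end{pmatrix}\begin{pmatrix}a&b\\-z&0\end{pmatrix},
\]
and such a product is invertible exactly when $z$ is. Hence $g\mapsto(a,d,b,z)$ is an isomorphism
\[
\Omega'\cong\uEnd(Y)\times\uEnd(Y)\times\GL(Y)\times\GL(Y),
\]
under which $\Omega\cap\Omega'$ is given by $a\in\GL(Y)$. On this locus $d-ca^{-1}b=za^{-1}b$, so
\[
\Phi_\lambda(g)=\bigl(1\otimes L'(z)\bigr)\,\Psi(a)\,\bigl(1\otimes L'(b)\bigr),\qquad\text{where }\Psi(a)=L(a)\otimes L'(a^{-1}).
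\]
The two outer factors are defined and invertible on all of $\Omega'$. Thus $\Phi_\lambda$ extends to $\Omega'$ if and only if $\Psi$ extends from $\GL(Y)$ to $\uEnd(Y)$. Finally, the coefficient object of $a\mapsto L'(a^{-1})$ is $\cf(L'^*)$, so
\[
\cf(\Psi)=\cf(L)\cf(L'^*)=\cf(L\otimes L'^*).
\]
Therefore $\Psi$ extends exactly when $L\otimes L'^*$ is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda=(L_1,\dots,L_N)$. By Propositions \ref{prop:hw} and \ref{prop:cells}, it suffices to show for each $i\in I$ that $\Phi_\lambda$ extends to $\Omega_i$ if and only if $(L_i,L_{i+1})$ is admissible.

Treat $Y_i\oplus Y_{i+1}$ as a single block, and let $U_i^\pm\subset U^\pm$ be the unitriangular groups for this coarser decomposition. Gaussian elimination gives
\[
\Omega_i\cong U_i^-\times\Bigl(\GL(Y_i\oplus Y_{i+1})\times\prod_{j\ne i,i+1}\GL(Y_j)\Bigr)\times U_i^+.
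\]
Write $x$ and $t_j$ for the middle coordinates. Then $\Omega\subset\Omega_i$ is the locus where $x$ lies in the big cell of $\GL(Y_i\oplus Y_{i+1})$. Up to the order of the factors,
\[
\Phi_\lambda=\Phi_{(L_i,L_{i+1})}(x)\otimes\bigotimes_{j\ne i,i+1}L_j(t_j).
\]
If $\Phi_{(L_i,L_{i+1})}$ extends, then so does $\Phi_\lambda$. The converse follows by setting all coordinates except $x$ equal to $1$. Now apply Lemma \ref{lem:rankone}.
\end{proof}

For each indecomposable object, the condition in the theorem amounts to finitely many data.

\begin{proposition}\label{prop:finite}
Let $Y$ be indecomposable. There are a character $\chi$ of $\GL(Y)$, a finite set $\mathcal B$ of irreducible representations, and a function $e:\mathcal B\times\mathcal B\to\ZZ$ with the following properties.
\begin{enumerate}
\item Every irreducible representation of $\GL(Y)$ is $\chi^i\otimes L$ for unique $i\in\ZZ$ and $L\in\mathcal B$.
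\item The pair $(\chi^i\otimes L,\chi^j\otimes L')$ is admissible if and only if $i-j\ge e(L,L')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $X=Y$. Proposition \ref{prop:frob} gives a polynomial character $\chi$ of positive degree with $\cO(G)=\cO(\uEnd(Y))[\chi^{-1}]$. The group scheme $\pi$ is finite, so after passing to a power we may assume that $\chi$ is compatible. For a nonzero representation $M$, the set of $i$ such that $\chi^i\otimes M$ is polynomial is nonempty, bounded below, and stable under adding $1$. So 2) will follow from 1). For 1), it suffices to show that there are finitely many irreducible representations $L$ of a given degree $d$.

The ordinary group $G_0=\Aut(Y)$ is the product of $\mathbb G_m$ and a unipotent group. Let $\theta$ be its character of degree $d$. Choose a simple $Z\in\cC$ with $\Hom_\cC(L,Z)\ne0$. The unipotent group fixes a nonzero vector in this space, so $L$ embeds in the induced representation
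\[
\{f\in Z\otimes\cO(G):f(g_0g)=\theta(g_0)f(g)\text{ for }g_0\in G_0\}.
\]
There are finitely many $Z$, so we only need this representation to have finite length. The kernel $J$ of $\cO(G)\to\cO(G_0)$ is nilpotent. Each $J^i/J^{i+1}$ is a finitely generated $G_0$-equivariant $\cO(G_0)$-module. By the structure theorem for Hopf modules, it is $\cO(G_0)\otimes M_i$ with $M_i\in\cC$, and its $\theta$-semi-invariants are $M_i$. Taking semi-invariants is left exact, which gives the claim.
\end{proof}

\subsection{Representations of $\GL(m\1+nP+sV)$}

Let $\cC=\Ver_4$. We first recall the irreducible representations of $\GL(P)$ from \cite[\S4.2.1]{Hu}. They are found there by a direct computation, which Example \ref{ex:counter} does not affect. The points of $\GL(P)$ are the matrices
\[
g=\begin{pmatrix}a&a'\\b&a+b'\end{pmatrix}
\]
with $a$ invertible. There are characters $\chi=a^4$ and $\xi=1+(ba^{-1})'$, and $\xi^2=1$. We omit the tensor sign after a character. For $j\in\ZZ$, put
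\[
S^+_{4j-1}=\chi^jP^*,\qquad S^+_{4j}=\chi^j,\qquad S^+_{4j+1}=\chi^jP,\qquad S^+_{4j+2}=\chi^j\Sym^2P,
\]
and let $S_d^-=\xi S_d^+$. Then the irreducible representations of degree $d$ are $S_d^+$ and $S_d^-$, and these two are isomorphic if and only if $d\equiv2\pmod4$. It follows that $(S_d^\epsilon)^*\cong S_{-d}^\epsilon$.

We will see that $\GL(V)$ has one irreducible representation in each degree, so we label these by integers, as we do for $\GL(\1)$.

\begin{theorem}\label{thm:ver4}
The irreducible representations of $\GL(m\1+nP+sV)$ are labeled by the weights
\[
(\mu_1,\dots,\mu_m\mid S_{d_1}^{\epsilon_1},\dots,S_{d_n}^{\epsilon_n}\mid\tau_1,\dots,\tau_s)
\]
such that $\mu$ and $\tau$ are weakly decreasing, no odd integer occurs twice in $\tau$, and for each $i<n$ one of the following holds:
\begin{enumerate}
\item $d_i-d_{i+1}\ge3$;
\item $d_i-d_{i+1}=2$, and either $d_i$ is even or $\epsilon_i=\epsilon_{i+1}$;
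\item $d_i-d_{i+1}\in\{0,1\}$, one of $d_i,d_{i+1}$ is divisible by $4$, and $\epsilon_i=\epsilon_{i+1}$.
\end{enumerate}
\end{theorem}

By (T3), the case $s=0$ is the classification for $\Ver_4^+$. To prove the theorem, we have to find the admissible pairs for $V$ and for $P$. We will use the following observation for both.

\begin{lemma}\label{lem:zero}
If $\deg L<\deg L'$, then $(L,L')$ is not admissible. If $\deg L=\deg L'$, then it is admissible if and only if $L\cong L'$ and $L$ is invertible.
\end{lemma}

\begin{proof}
The first claim is clear. A compatible polynomial representation of degree $0$ is a direct sum of copies of $\1$. Since $\Hom(\1,L\otimes L'^*)=\Hom(L',L)$ has dimension at most $1$, admissibility in this case means that $L\otimes L'^*\cong\1$.
\end{proof}

\subsubsection{Admissible pairs for $\GL(V)$}

The subrepresentation $D=\im(1+c)\subset V\otimes V$ is a character of degree $2$, and $1+c$ induces an isomorphism $(V\otimes V)/D\cong D$. The surjection $V\otimes V\to D$ gives $V^*\cong D^{-1}V$. By (T3), the irreducible representations are therefore the $D^j$ and the $D^jV$. There is one in each degree, and those of nonnegative degree are polynomial.

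Let $L$ and $L'$ have degrees $d>e$. If $d$ or $e$ is even, then $L\otimes L'^*$ is irreducible of positive degree. If both are odd, then $L\otimes L'^*\cong D^jV\otimes V$ with $j\ge0$. In both cases it is polynomial. By Lemma \ref{lem:zero}, a pair with $d=e$ is admissible exactly when $d$ is even. This gives the condition on $\tau$.

\subsubsection{Admissible pairs for $\GL(P)$}

\begin{lemma}\label{lem:P}
The representations $\chi$, $\xi\chi$, $\chi P^*$, $\xi\chi P^*$ and $\chi P^*\otimes P^*$ are polynomial. The representations $\xi P$, $\xi P\otimes P$ and $\xi\chi P^*\otimes P^*$ are not.
\end{lemma}

\begin{proof}
The algebra $\cO(\GL(P))$ has the basis $a^ib^j(a')^\alpha(b')^\beta$ with $i\in\ZZ$, $j\ge0$ and $\alpha,\beta\in\{0,1\}$. The elements with $i\ge0$ span $\cO(\uEnd(P))$. Put $z=a^{-1}a'b'$ and $u=b+z$. The elements $z$, $\xi$ and $a^2$ are central, and
\[
a^2\xi=a^2+ab'+a'b,\qquad az=a'b',\qquad a'z=b'z=0,\qquad u^2=b^2.
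\]
Using \eqref{eq:comm}, we find
\[
\begin{pmatrix}a&a'\\b&a+b'\end{pmatrix}\begin{pmatrix}a+b'&a'\\u&a\end{pmatrix}=\begin{pmatrix}a^2\xi&0\\0&a^2\xi\end{pmatrix}.
\]
The space $\cf(P^*)$ is spanned by the entries of $g^{-1}$. So $\cf(P^*)=\xi a^{-2}C$, where $C$ is the span of $a,a',b',u$.

The first five representations thus have coefficient spaces spanned by $a^4$, $a^4\xi$, $a^2\xi C$, $a^2C$ and $C\cdot C$. The identities above show that all of these are polynomial. On the other hand, $\cf(\xi P)$ contains $\xi b$, and the last two coefficient spaces contain $\xi b^2=\xi u^2$. Since $\xi=1+a^{-1}b'+a^{-2}a'b$, neither $\xi b$ nor $\xi b^2$ is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ver4}]
By Theorem \ref{thm:main}, it remains to decide when $M=S_d^\epsilon\otimes S_{-e}^\eta$ is polynomial. Put $\delta=d-e$. Lemma \ref{lem:zero} settles the case $\delta\le0$.

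Let $\delta=1$. If $4$ divides $d$ or $e$, then $M$ is $P$ when $\epsilon=\eta$ and $\xi P$ otherwise. If not, one of $d,e$ is congruent to $2$ modulo $4$, so $M\cong\xi M$. Then $\xi P$ is a composition factor of $M$, and $M$ is not polynomial.

Let $\delta=2$. If $d$ is even, one factor of $M$ is a character, so $M\cong\Sym^2P$ is polynomial. If $d$ is odd, then $M$ is $P\otimes P$ or $\chi P^*\otimes P^*$ when $\epsilon=\eta$, and it is the twist of one of these by $\xi$ otherwise. Lemma \ref{lem:P} gives the answer.

Let $\delta\ge3$. Write $M=\theta M_1\otimes M_2$, where $\theta\in\{\chi^j,\xi\chi^j\}$ and $M_1,M_2\in\{\1,P,\Sym^2P,P^*\}$. Then $\delta=4j+\deg M_1+\deg M_2$.
\begin{itemize}
\item If neither $M_i$ is $P^*$, then $j\ge0$. For $j\ge1$ the character $\theta$ is polynomial. For $j=0$, one of the $M_i$ is $\Sym^2P$, which absorbs $\theta$.
\item If exactly one $M_i$ is $P^*$, then $j\ge1$, so $\theta P^*$ is polynomial.
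\item If both are $P^*$, then $j\ge2$, and $M=(\chi P^*)\otimes(\chi^{-1}\theta P^*)$.
\end{itemize}
In each case $M$ is a tensor product of polynomial representations.
\end{proof}

\subsection{Representations of general linear groups in $\Ver_p$}\label{sec:verp}

Let $Y\in\Ver_p$ be the simple object of dimension $m$, where $1\le m\le p-1$, and put $\ell=p-m$. By \cite{Ve,Ut}, the representation category of $\GL(Y)$ is the semisimplification of the category of tilting modules for $\GL(m)$, with $Y$ corresponding to the standard module. Its simple objects $W_\lambda$ are indexed by
\[
\mathcal A=\{\lambda\in\ZZ^m:\lambda_1\ge\dots\ge\lambda_m\ge\lambda_1-\ell\}.
\]
They multiply by the fusion rules of level $\ell$ (\cite{GM}), of which we need two standard cases. First, $W_\lambda\otimes Y$ is the sum of the $W_{\lambda'}$ with $\lambda'\in\mathcal A$ obtained by adding $1$ to one entry of $\lambda$. Second, for $\kappa=(\ell-1,\dots,\ell-1,-1)$ the object $W_\kappa$ is invertible, and
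\[
W_\kappa\otimes W_\mu\cong W_{\hat\mu},\qquad\hat\mu=(\mu_2+\ell-1,\dots,\mu_m+\ell-1,\mu_1-1).
\]

Together with Theorem \ref{thm:main}, the next result lists the irreducible representations of $\GL(X)$ for all $X\in\Ver_p$. Its combinatorics is that of the smallest power of $q$ in a quantum product of Schubert classes (\cite{FW,Po}).

\begin{theorem}\label{thm:verp}
The pair $(W_\lambda,W_\mu)$ is admissible if and only if either $\lambda_m\ge\mu_1$, or $\lambda_i-\mu_{i+1}\ge p-m$ for some $i<m$.
\end{theorem}

\begin{proof}
Write $\alpha\subset\beta$ if $\alpha_i\le\beta_i$ for all $i$. We claim that $W_\beta$ occurs in $W_\alpha\otimes Y^{\otimes j}$ for some $j\ge0$ if and only if $\alpha\subset\beta$. Necessity is clear. For sufficiency, extend sequences to all $i\in\ZZ$ by $\alpha_{i+m}=\alpha_i-\ell$, so that $\mathcal A$ consists of the weakly decreasing ones. If $\alpha\ne\beta$, choose $i$ with $\alpha_i<\beta_i$. If $\alpha_{i-1}=\alpha_i$, then $\alpha_{i-1}<\beta_{i-1}$ as well. Since $\ell>0$, we can therefore decrease $i$ until $\alpha_{i-1}>\alpha_i$. Adding $1$ to the entries with index congruent to $i$ modulo $m$ gives an element of $\mathcal A$ that is still contained in $\beta$. The claim follows by induction.

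Taking $\alpha=0$, we see that $W_\nu$ is polynomial if and only if $\nu_m\ge0$. Equivalently, $W_\nu$ is not polynomial if and only if $\nu\subset\kappa$. By the claim, $W_\lambda\otimes W_\mu^*$ therefore fails to be polynomial exactly when
\[
\Hom(W_\kappa,W_\lambda\otimes W_\mu^*\otimes Y^{\otimes j})=\Hom(W_{\hat\mu},W_\lambda\otimes Y^{\otimes j})
\]
is nonzero for some $j$. This means $\lambda\subset\hat\mu$, which is the negation of the stated condition.
\end{proof}

\subsection{The Steinberg tensor product theorem for $\GL(X)$}

We return to general $\cC$ and $X$, and fix a Frobenius map $F:G\to\Gamma$ with kernel $K$. We no longer require representations to be compatible, because $F\circ\phi$ can be nontrivial when $p$ is odd. If it is trivial, as in Proposition \ref{prop:frob4}, then pullbacks along $F$ are compatible and everything below restricts to compatible representations.

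A vector $\nu\in\ZZ^N$ is \emph{$\Gamma$-dominant} if $\nu_i\ge\nu_{i+1}$ for all $i\in I$. In that case $L_\Gamma(\nu)$ denotes the ordinary irreducible $\Gamma$-module with highest weight $\nu$. Since $F(T)$ commutes with $F(H(k))=H(k)$, it lies in $H$. So every $\nu\in\ZZ^N$ gives a character $\chi^\nu=\nu\circ F$ of $T$. Let $\omega_i=(1,\dots,1,0,\dots,0)$, with $i$ ones.

\begin{definition}
A highest weight $\lambda$ is \emph{restricted} if there is no $i\in I$ for which $\lambda\chi^{-\omega_i}$ is a highest weight.
\end{definition}

\begin{theorem}\label{thm:steinberg}
\begin{enumerate}
\item $L(\lambda)$ is irreducible over $K$ if and only if $\lambda$ is restricted.
\item If $\lambda$ is restricted and $\nu$ is $\Gamma$-dominant, then $L(\lambda\chi^\nu)\cong L(\lambda)\otimes F^*L_\Gamma(\nu)$.
\item Every irreducible representation of $G$ has this form.
\end{enumerate}
\end{theorem}

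\begin{lemma}\label{lem:clifford}
The irreducible representations of $G$ are exactly the products $L_0\otimes F^*W$, where $L_0$ is a representation of $G$ that is irreducible over $K$, and $W$ is an ordinary irreducible $\Gamma$-module.
\end{lemma}

\begin{proof}
The $K$-subrepresentations of such a product are the $L_0\otimes W'$ for subspaces $W'\subset W$. If one of them is stable under $G$, then $W'$ is stable under $F(\Gamma(k))=\Gamma(k)$. So the product is irreducible.

For the converse, note that the multiplication map $K\times\Gamma\to G$ is the base change along $F$ of $F|_\Gamma:\Gamma\to\Gamma$. The latter is finite and faithfully flat, so on coordinate rings it is a split injection of modules. Hence
\begin{equation}\label{eq:KGamma}
\cO(G)\hookrightarrow\cO(K\times\Gamma).
\end{equation}
In particular, a subobject of a representation that is stable under $K$ and $\Gamma$ is stable under $G$. Since $\Gamma$ is an ordinary reduced group, stability under $\Gamma$ can be checked on $\Gamma(k)$.

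Let $L$ be irreducible. Its $K$-socle is stable under $\Gamma(k)$, which normalizes $K$. So $L$ is semisimple over $K$, and $E=\End_K(L)$ is an ordinary semisimple algebra. The connected group $\Gamma$ acts on $E$ by conjugation and fixes its central idempotents. Their images are then stable under $G$, so $E=\End(W)$ for a vector space $W$.

The action $\Gamma\to\Aut(E)=\PGL(W)$ is trivial on the group scheme $\Gamma\cap K$. So it equals $\bar\rho\circ F|_\Gamma$ for a homomorphism $\bar\rho:\Gamma\to\PGL(W)$. Central extensions of $\Gamma$ by $\mathbb G_m$ split, because $\Gamma$ is connected reductive with simply connected derived group. Thus $\bar\rho$ lifts to $\rho:\Gamma\to\GL(W)=E^\times$. For $e\in E$, the identity
\[
geg^{-1}=\rho(F(g))\,e\,\rho(F(g))^{-1}
\]
of endomorphisms of $L\otimes A$ holds for all $g\in K(A)\Gamma(A)$ and all $A$. By \eqref{eq:KGamma}, it holds for all $g\in G(A)$.

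Therefore $\sigma(g)=\rho(F(g))^{-1}g$ commutes with $E$, and it follows that $\sigma$ is a homomorphism. Write $L=L_0\otimes W$ as an $E$-module in $\cC$. Then $\sigma$ is an action of $G$ on $L_0$, and $L\cong L_0\otimes F^*W$. Over $K$, the representation $L_0$ is semisimple with endomorphism ring $k$, so it is irreducible. Finally, $W$ is irreducible because $L$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steinberg}]
Let $\mathcal R$ be the set of highest weights $\lambda$ such that $L(\lambda)$ is irreducible over $K$. For $\lambda\in\mathcal R$ and $\Gamma$-dominant $\nu$, the representation $L(\lambda)\otimes F^*L_\Gamma(\nu)$ is irreducible by Lemma \ref{lem:clifford}, and its part of largest multidegree is $\lambda\chi^\nu$. By the same lemma, every irreducible representation arises in this way. So it suffices to prove that $\mathcal R$ is the set of restricted weights.

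Let $\lambda$ be restricted, and write $\lambda=\lambda_0\chi^\nu$ with $\lambda_0\in\mathcal R$ and $\nu$ $\Gamma$-dominant. If $\nu_i>\nu_{i+1}$ for some $i\in I$, then $\nu-\omega_i$ is $\Gamma$-dominant and $\lambda\chi^{-\omega_i}$ is a highest weight, which is impossible. So $L_\Gamma(\nu)$ is one-dimensional, and $\lambda\in\mathcal R$.

Conversely, suppose that $\lambda\chi^{-\omega_i}$ is a highest weight for some $i\in I$, and write it as $\lambda_0\chi^\nu$ in the same way. Then $L(\lambda)\cong L(\lambda_0)\otimes F^*L_\Gamma(\nu+\omega_i)$. Since $\dim L_\Gamma(\nu+\omega_i)>1$, we get $\lambda\notin\mathcal R$.
\end{proof}

We finish with $\Ver_4$ and the Frobenius map of Proposition \ref{prop:frob4}. Here $\chi_\1$ is the character of degree $2$, $\chi_P=\chi$ and $\chi_V=D^2$.

\begin{corollary}
A compatible highest weight $(L_1,\dots,L_N)$ of $\GL(m\1+nP+sV)$ is restricted if and only if $(\chi_{Y_i}^{-1}L_i,L_{i+1})$ is not admissible for any $i\in I$.

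In particular, let $(\mu,\lambda)$ be a highest weight of $\GL(m\1+nP)$ with $\mu_i-\mu_{i+1}<2$ and $\deg\lambda_i-\deg\lambda_{i+1}<4$ for all $i$. Then for all dominant weights $\rho$ of $\GL(m)$ and $\nu$ of $\GL(n)$,
\[
L(\mu+2\rho,\lambda\chi^\nu)\cong L(\mu,\lambda)\otimes\Fr_{\mathrm{odd}}^*L_{\GL(n)}(\nu)\otimes\Fr_{\mathrm{even}}^*L_{\GL(m)}(\rho),
\]
as conjectured in \cite[\S4.2.5]{Hu}.
\end{corollary}

\begin{proof}
Among the products $L_j\otimes L_{j+1}^*$ with $j\in I$, twisting by $\chi^{-\omega_i}$ changes only the one with $j=i$. So the first claim follows from Theorem \ref{thm:main}. Under the hypothesis of the second claim, the changed product has negative degree. Hence $(\mu,\lambda)$ is restricted, and Theorem \ref{thm:steinberg} applies.
\end{proof}

\begin{remark}
The weights in the second part of the corollary do not exhaust the restricted ones. By Theorem \ref{thm:ver4}, the highest weights $(S_5^+,S_1^+)$ and $(S_7^+,S_1^-)$ of $\GL(2P)$ are restricted, although their degrees differ by $4$ and $6$. The corresponding representations are irreducible over $K$, so they have no tensor factor of dimension greater than $1$ that is a pullback along $F$. In a restricted weight of $\GL(nP)$, adjacent degrees never differ by more than $6$.
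\end{remark}

\end{document}
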